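\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Bounds for Loewner Matrices\\ and Lipschitz Functions of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_n$ be the least number such that
$\|f(A)-f(B)\|\le C_n \Lip(f)\|A-B\|$ for all real Lipschitz functions $f$ and
all $n\times n$ Hermitian matrices $A,B.$ A. B. Aleksandrov and V. V. Peller
(J. Funct. Anal., 261 (2011) 2741--2796) showed that $C_n$ is of order
$\log n.$ We prove that $C_n=\frac23\log_2 n+O(1),$ with an error less than
$1.38$ for every $n.$ We also show that the inertia can take the place of the
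dimension. A Loewner matrix of any size, with entries in $[-1,1]$ and $m\ge1$
negative eigenvalues, has Schur multiplier norm at most $\frac23\log_2m+11.$
Here too the coefficient $\frac23$ is the best possible.
\end{abstract}

\section{Introduction}

To a real $C^1$ function $f$ on an interval, and points $p_1<\cdots<p_n$ of
that interval, there corresponds the {\it Loewner matrix}
$$L_f=\left[\frac{f(p_i)-f(p_j)}{p_i-p_j}\right]_{i,j=1}^n,$$
whose diagonal entries are $f'(p_i).$ Its place in perturbation theory comes
from the {\it Daleckii--Krein formula} \cite[Chapter V]{rbh}. If
$A=\mbox{diag}(p_1,\ldots,p_n),$ the Fr\'echet derivative of the matrix function
$f$ at $A$ is the entrywise product
\begin{equation}
Df(A)(X)=L_f\circ X. \label{dk}
\end{equation}
So, with $\|\cdot\|$ denoting the operator norm, $\|Df(A)\|$ is the {\it Schur
multiplier norm}
$$\|L_f\|_S=\max\{\|L_f\circ X\| : X=X^*,\ \|X\|\le1\}.$$

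When $L_f$ is positive semidefinite, this norm is its largest diagonal entry.
By Loewner's theorem that is always the case for operator monotone $f,$ and
Bhatia \cite{rb} obtained perturbation bounds in this way. The problem becomes
hard once $L_f$ has eigenvalues of both signs. Bhatia and Sinha \cite{bs}, and
Bhatia and Holbrook \cite{bhol}, studied it for $f(t)=t^r.$ Their work led to
the question of how many eigenvalues of each sign occur for these functions,
which was answered by Bhatia, Friedland and Jain \cite{bfj}. Here we return to
the norm problem, for arbitrary $f.$ How large can $\|L_f\|_S$ be, given the
size of $L_f,$ or given only its inertia?

The first question is the finite-dimensional form of a classical problem. Let
$\Lip(f)$ be the Lipschitz constant of $f,$ and let $C_n$ be the least number
such that
\begin{equation}
\|f(A)-f(B)\|\le C_n\Lip(f)\,\|A-B\| \label{cn}
\end{equation}
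for all Lipschitz $f:\mathbb R\to\mathbb R$ and all $n\times n$ Hermitian
$A,B.$ It has been known since the work of Farforovskaya, McIntosh and Kato that
$C_n$ is unbounded; see the survey \cite{ap2}. Aleksandrov and Peller
\cite[Section 11]{ap}, improving on estimates of Farforovskaya, proved that
$C_n\le C(1+\ln n)$ with an unspecified constant $C.$ The example $f(t)=|t|$
shows that this order is correct \cite{ap,da}. That example rests on the matrix
$[\mbox{sgn}(i-j)],$ whose norm as a Schur multiplier is asymptotic to
$\frac2\pi\ln n$ \cite{ma}.

Our main result determines $C_n$ up to a bounded additive error, and answers the
second question as well. We write $\pi(L)$ and $\nu(L)$ for the numbers of
positive and negative eigenvalues of $L,$ $\|X\|_1$ for the trace norm, and
$\|X\|_{(m)}$ for the sum of the $m$ largest singular values of $X.$

\begin{theorem}\label{main}
Let $m$ and $n$ be positive integers.
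\begin{itemize}
\item[{\rm (i)}] The best constant in (\ref{cn}) satisfies
$$\tfrac23\log_2n-\tfrac13\ \le\ C_n\ \le\ \tfrac23\log_2n+\tfrac{\sqrt{17}}3.$$

\item[{\rm (ii)}] If $L=[l_{ij}]$ is a Loewner matrix of any size with
$\min\{\pi(L),\nu(L)\}\le m,$ then
$$\|L\|_S\le\left(\tfrac23\log_2m+11\right)\max_{i,j}|l_{ij}|.$$

\item[{\rm (iii)}] For real Lipschitz $f$ and Hermitian $A,B$ of any size,
$$\|f(A)-f(B)\|_{(m)}\le\left(\tfrac23\log_2m+6\right)\Lip(f)\,\|A-B\|_1.$$
If $A-B$ has rank at most $m,$ then
$$\|f(A)-f(B)\|\le\left(\tfrac23\log_2m+6\right)\Lip(f)\,\|A-B\|.$$

\item[{\rm (iv)}] The coefficient $\frac23$ in {\rm (ii)} and {\rm (iii)} cannot
be lowered, whatever the additive constants.
\end{itemize}
\end{theorem}

Thus $C_n/\ln n$ tends to $2/(3\ln2)=0.9617\ldots.$ Part (ii) gives a Lipschitz
estimate, independent of the dimension, for every Lipschitz $C^1$ function whose
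Loewner matrices have at most $m$ negative eigenvalues. Examples are the real
rational functions of degree at most $m$ on a compact interval free of poles,
and their sums with operator monotone functions.

The closest earlier result to Part (iii) is due to Nazarov and Peller \cite{np},
who proved it with an unspecified multiple of $\ln(m+1)$ as the constant. Their
theorem, combined with the short argument given below for Part (ii), would yield
that part in the same unsharp form. Lipschitz estimates in the Schatten
$p$-norms were established by Potapov and Sukochev \cite{ps}. The order of their
constants was found in \cite{cmps}, and the weak type estimate for $p=1$ in
\cite{cpsz}. These results too leave a constant factor undetermined.

Section 2 contains the proof. We first find the closed convex hull of the
Loewner matrices with entries in $[-1,1].$ It is a polytope whose vertices are
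sign matrices built on binary trees. We then bound the norms of these vertices
by an entropy, using induction on the tree. The induction needs a corrected form
of the trace norm, in the spirit of Burkholder's method for martingale
transforms \cite{bu}.

\section{Proofs and Remarks}

For a real symmetric $L$ we have
$\langle u,(L\circ X)u\rangle=\tr X(L\circ uu^*).$ Hence
\begin{equation}
\|L\|_S=\sup_{\|u\|=1}\|L\circ uu^*\|_1. \label{dual}
\end{equation}
The eigenvalues of $L\circ uu^*$ depend only on the numbers $|u_j|.$ So it is
enough, here and later, to consider vectors $u$ with positive entries.

Let $E$ stand for a matrix, of whatever shape is needed, all of whose entries
are $1.$ We define {\it tree matrices} recursively. The $1\times1$ matrices
$[1]$ and $[-1]$ are tree matrices, and if $T_1,T_2$ are tree matrices, then so
is
\begin{equation}
T=\begin{bmatrix}T_1&\varepsilon E\\ \varepsilon E&T_2\end{bmatrix},
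\qquad\varepsilon=\pm1. \label{tree}
\end{equation}
Off the diagonal these are the sign matrices of the graphs known as cographs,
whose eigenvalues are studied through the same recursion in \cite{jtt}.

\begin{proposition}\label{hull}
Every Loewner matrix with entries in $[-1,1]$ is a convex combination of tree
matrices. Every tree matrix is a limit of Loewner matrices of $C^1$ functions on
$\mathbb R$ with $|f'|\le1.$
\end{proposition}

\begin{proof}
We use induction on $n,$ the case $n=1$ being clear. For $1\le k<n$ put
$\lambda_k=(p_{k+1}-p_k)/(p_n-p_1).$ Partition $L$ into blocks after the $k$th
row and column, and let $L^{(k)}$ be obtained by replacing both off-diagonal
blocks by $l_{k,k+1}E.$ For $i<j,$
$$\sum_{i\le k<j}\lambda_kl_{k,k+1}=\frac{f(p_j)-f(p_i)}{p_n-p_1}
=l_{ij}\sum_{i\le k<j}\lambda_k.$$
This says that $L=\sum\lambda_kL^{(k)}.$ By the induction hypothesis each
$L^{(k)}$ is a convex combination of matrices (\ref{tree}).

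For the second assertion, suppose we have two finite sets of points in the
plane whose chord slopes lie in $[-1,1]$ and approximate the off-diagonal
entries of $T_1$ and $T_2.$ Translate the second set so that its first point is
the last point of the first set plus $(t,\varepsilon t).$ All slopes remain in
$[-1,1],$ and those between the two sets tend to $\varepsilon$ as $t\to\infty.$
So such a set exists for every tree matrix. Join its points by a piecewise
linear function. Then alter the derivative on very short intervals, keeping it
in $[-1,1],$ so that it becomes continuous and takes the prescribed diagonal
values.
\end{proof}

If $A$ has repeated eigenvalues, the matrix in (\ref{dk}) is a limit of Loewner
matrices. A Lipschitz function is a uniform limit of smooth functions with no
larger Lipschitz constant. Integrating (\ref{dk}) along the segment from $A$ to
$B,$ we therefore get
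\begin{equation}
C_n=\max\{\|T\|_S : T\mbox{ is an } n\times n\mbox{ tree matrix}\}.
\label{cntree}
\end{equation}

The lower bound in Part (i) comes from the tree matrices
$$S_0=[1],\qquad S_{k+1}=\begin{bmatrix}-S_k&E\\E&-S_k\end{bmatrix}.$$
All row sums of $S_k$ are equal to $2^kr_k,$ where $r_0=1$ and
$r_{k+1}=(1-r_k)/2.$ So $r_k=\frac13+\frac23(-\frac12)^k\in[0,1].$ The matrix
$S_{k+1}$ is unitarily equivalent to $(-S_k+E)\oplus(-S_k-E),$ and adding
$\pm E$ changes only the eigenvalue belonging to the constant vector. Hence
$\|S_{k+1}\|_1=2\|S_k\|_1+2^{k+1}(1-r_k).$ Taking a constant vector in
(\ref{dual}) gives
$$C_{2^k}\ge2^{-k}\|S_k\|_1=\tfrac23k+\tfrac59+\tfrac49(-\tfrac12)^k
\ge\tfrac23k+\tfrac13.$$
As $C_n$ is nondecreasing, $C_n\ge\frac23\log_2n-\frac13$ for all $n.$

We come to the upper bound. Put
$$\delta=\tfrac{\sqrt8}3,\qquad
\Phi(T,u)=\|T\circ uu^*+i\delta\,uu^*\|_1,$$
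and let $\eta$ be the concave function
$$\eta(q)=-\tfrac23\big(q\log_2q+(1-q)\log_2(1-q)\big).$$

\begin{theorem}\label{step}
Let $T$ be the tree matrix (\ref{tree}), let $u=u_1\oplus u_2$ have positive
entries, and put $w_j=\|u_j\|^2,$ $w=w_1+w_2.$ Then
$$\Delta:=\Phi(T,u)-\Phi(T_1,u_1)-\Phi(T_2,u_2)\le w\,\eta(w_2/w).$$
\end{theorem}

This implies Part (i). Indeed, when $n=1$ we have
$\Phi(T,u)=\frac{\sqrt{17}}3\|u\|^2.$ So by induction, if $t_1,\ldots,t_n$ are
the squares of the entries of $u,$
$$\Phi(T,u)\le\tfrac{\sqrt{17}}3\,w+\tfrac23\sum_jt_j\log_2\frac w{t_j}
\le\left(\tfrac{\sqrt{17}}3+\tfrac23\log_2n\right)w.$$
Taking the Hermitian part does not increase the trace norm. Hence
$\|T\circ uu^*\|_1\le\Phi(T,u),$ and (\ref{dual}) and (\ref{cntree}) apply.

In proving Theorem \ref{step} we use the notation
$$P=uu^*,\qquad M=T\circ P,$$
and $P_j,M_j$ for the diagonal blocks of these matrices. Since
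$\Phi(-T,u)=\Phi(T,u),$ we may assume that $\varepsilon=1.$ We may also assume
that $w=1$ and $q:=w_2\le\frac12.$ There are two arguments. The first is an
operator inequality, and covers $q\ge0.27.$ The second uses determinants, and
covers the remaining values.

We begin with the formula
\begin{equation}
\Phi(T,u)=\max_{-I\le Y\le I}
\left\{\tr MY+\delta\langle u,(I-Y^2)^{1/2}u\rangle\right\}. \label{var}
\end{equation}
To see this, recall that $\Phi$ is the maximum of $\re\tr(M+i\delta P)U$ over
unitary $U.$ Write $U=Y-iK$ with $Y,K$ Hermitian. Then $K^2=I-Y^2,$ so
$K\le(I-Y^2)^{1/2},$ and equality is possible for each $Y.$

Let $\theta=1+i/\sqrt2.$ For real $x,\mu$ with $|x|<1,$ consider the pairs
$(\xi,\xi')\in\mathbb C^2$ satisfying
\begin{equation}
3|\xi|^2+2|\xi'|^2-\re\,\bar\theta\big[4x\,\xi\overline{\xi'}-\mu(\xi-\xi')\big]
\le5-4x. \label{ell}
\end{equation}
The quadratic part has the matrix
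$\Lambda=\left[\begin{smallmatrix}3&-2x\theta\\-2x\bar\theta&2
\end{smallmatrix}\right],$
which is positive definite with determinant $6(1-x^2).$ Let $\mathcal E(x,\mu)$
be the solid ellipse formed by the corresponding points
$$(y,t)=\left(\tfrac12\re(\xi+\xi'),\ \tfrac12\re(\xi-\xi')+\delta\im\xi\right),$$
and put
$$c(x,\mu)=\max\{t-\delta\sqrt{1-y^2} : (y,t)\in\mathcal E(x,\mu),\ |y|\le1\}.$$

\begin{proposition}\label{op}
$\Delta\le c(x,\mu)\,w_1+c(-x,-\mu)\,w_2.$
\end{proposition}

\begin{proof}
Let $Y$ attain the maximum in (\ref{var}). Put $J=I\oplus(-I),$
$C=c(x,\mu)I\oplus c(-x,-\mu)I,$ and $Y_0=\frac12(Y+JYJ).$ Using the two blocks
of $Y_0$ in the formula (\ref{var}) for $\Phi(T_j,u_j),$ we see that it is
enough to show that
$$F=\tfrac12(Y-JYJ)+\delta(I-Y^2)^{1/2}-\delta(I-Y_0^2)^{1/2}-C\le0.$$
Regarding $\mathbb C^n$ as $\mathbb R^{2n},$ we may take all these matrices to be
real symmetric. Choose an orthonormal basis in which $J$ and $Y_0$ are diagonal,
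with entries $J_j$ and $y_j.$ Let $Fv=\lambda v,$ with $v$ real and nonzero.

The matrix $U=Y+i(I-Y^2)^{1/2}$ is unitary and symmetric. Hence the vectors
$\xi=Uv$ and $\xi'=JUJv$ satisfy
$$\|\xi\|=\|\xi'\|=\|v\|,\quad \sum J_j\xi_j\overline{\xi_j'}=\sum J_jv_j^2,
\quad\sum J_jv_j(\xi_j-\xi_j')=0.$$
It follows that the numbers
$$3|\xi_j|^2+2|\xi_j'|^2
-J_j\re\,\bar\theta\big[4x\,\xi_j\overline{\xi_j'}-\mu v_j(\xi_j-\xi_j')\big]
-(5-4xJ_j)v_j^2$$
add up to zero. Those with $v_j=0$ are nonnegative. So there is an index $j$
with $v_j\ne0$ for which this number is at most zero. Rescale $v$ so that
$v_j=1.$ Then $(\xi_j,\xi_j')$ satisfies (\ref{ell}) with the parameters
$(J_jx,J_j\mu).$ By the equation $Fv=\lambda v,$ the corresponding point of the
ellipse is
$$\left(y_j,\ \delta\sqrt{1-y_j^2}+c(J_jx,J_j\mu)+\lambda\right).$$
The definition of $c$ now gives $\lambda\le0.$
\end{proof}

The next two lemmas are exercises in plane geometry. We give the arithmetic in
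detail, since the argument must lose nothing at $q=\frac12$ and has little to
spare nearby.

\begin{lemma}\label{fam}
If $|x|\le\frac29,$ then $c(x,0)\le g+0.08x^2,$ where
$g=\dfrac{5-4x}{3\sqrt{1-x^2}}-1.$
\end{lemma}

\begin{proof}
For real $k$ let $\varphi(k)$ be the maximum of $t+ky$ on $\mathcal E(x,0).$
Then $\varphi(k)^2=(5-4x)\langle v,\Lambda^{-1}v\rangle$ with
$v=(\frac{k+1}2+i\delta,\frac{k-1}2).$ In terms of $\kappa=k+\frac13$ this is
\begin{equation}
\varphi(k)^2=\frac{5-4x}{1-x^2}\left(\frac{5-4x}9-\frac{2-x}9\,\kappa
+\frac{5+4x}{24}\,\kappa^2\right). \label{supp}
\end{equation}
Put $\omega=\sqrt{k^2+\delta^2}=\sqrt{1-\frac23\kappa+\kappa^2}.$ We shall prove
that
\begin{equation}
\varphi(\pm4)\le g+4,\qquad
\varphi(k)\le g+0.08x^2+\omega\quad\mbox{for }|k|\le4. \label{two}
\end{equation}
This suffices. Let $(y,t)\in\mathcal E(x,0)$ with $|y|\le1.$ If $y=k/\omega$ for
some $|k|\le4,$ then $\omega-ky=\delta\sqrt{1-y^2},$ and the second inequality
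applies. Otherwise $|y|>\frac{17}{19},$ and the first gives
$t-g\le4(1-|y|)\le\delta\sqrt{1-y^2}.$

By (\ref{supp}), $216(1-x^2)\varphi^2$ equals $(5-4x)(901+300x)$ at $k=-4,$ and
the smaller number $(5-4x)(757+684x)$ at $k=4.$ On the other hand
$216(1-x^2)(g+4)^2\ge24(13.774-4x)^2,$ and
$$24(13.774-4x)^2-(5-4x)(901+300x)\ge1584x^2-540.608x+48.35>0.$$
This proves the first inequality in (\ref{two}).

For the second, we have $-\frac{11}3\le\kappa\le\frac{13}3.$ Put
$\psi=\omega+1-\frac\kappa3,$ so that
$\omega=1-\frac\kappa3+\frac{8\kappa^2}{9\psi}.$ Then (\ref{supp}) can be
written as
\begin{equation}
\frac{\varphi^2-(g+\omega)^2}g=\frac{2e}g\,\kappa-b\kappa^2,
\qquad b=\frac{16}{9\psi}-\frac ag, \label{diff}
\end{equation}
where
$$a=\frac{1+8x^2}{24(1-x^2)},\qquad
e=\frac{(5-4x)\big(\sqrt{1-x^2}-1+\frac x2\big)}{9(1-x^2)}.$$
We have $\frac23(1-x)^2\le g\le1.014$ and
$\frac12x^2\le1-\sqrt{1-x^2}\le0.507x^2.$ It follows that $a/g\le0.152,$ that
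$a/g\le\frac1{16}$ when $x\le0,$ that $e$ has the sign of $x,$ and that
$$\frac{|e|}g\le\frac{1.003\,(5-4x)}{12(1+x)(1-x)^2}\,|x|\le0.465|x|.$$
(The middle fraction is log-convex in $x,$ so it is enough to check
$x=\pm\frac29.$) Since $\omega\ge\delta,$ we have $0.16(1+\omega/g)\ge0.308.$ So
we need only show that (\ref{diff}) is at most $0.308x^2.$ This is true whenever
$b\ge0.72,$ and also whenever $b|\kappa|\ge0.21.$

Now $\psi$ is convex in $\kappa.$ It is at most $2$ on $[0,\frac32],$ at most
$3.67$ on $[\frac32,\frac{13}3],$ at most $2.27$ on $[-\frac13,0],$ and at most
$2+\frac43|\kappa|$ for all $\kappa\le0.$ In particular $b>0$ throughout, which
settles the case $x\kappa\le0.$ If $x>0,$ then $b\ge0.73$ for
$0<\kappa\le\frac32,$ and $b\kappa\ge0.49$ for $\kappa\ge\frac32.$ If $x<0,$ then
$b\ge0.72$ for $-\frac13\le\kappa<0,$ while for
$-\frac{11}3\le\kappa\le-\frac13$ concavity gives
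$$b|\kappa|\ge\frac{8|\kappa|}{9+6|\kappa|}-\frac{|\kappa|}{16}\ge0.22.$$
This covers all cases.
\end{proof}

\begin{lemma}\label{pt}
$9c(\frac15,\frac25)\le3.02$ and $9c(-\frac15,-\frac25)\le10.48.$
\end{lemma}

\begin{proof}
Complete the square in (\ref{ell}). The two ellipses are obtained from
$\mathcal E(\pm\frac15,0)$ by dilating by $\sqrt{97/96}$ and moving the centres
to $(\frac1{96},-\frac{29}{288})$ and $(-\frac7{288},\frac{143}{864}).$ By
(\ref{supp}), in the coordinates $(\alpha,\beta)=(3y,9t)$ they are
\begin{align*}
14752\alpha^2+448\alpha\beta+928\beta^2-516\alpha+1668\beta-140553&\le0,\\
60384\alpha^2+4416\alpha\beta+2016\beta^2+2228\alpha-5684\beta-553011&\le0.
\end{align*}
Both are convex and contain the origin. So it is enough to show that they miss
the arcs $t=\delta\sqrt{1-y^2}+\gamma/9,$ with $\gamma=3.02$ and $\gamma=10.48$
respectively. Such an arc is given by
$$\alpha=\frac{3(s^2-2)}{s^2+2},\qquad\beta=\frac{24s}{s^2+2}+\gamma,
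\qquad0\le s\le\infty.$$
Substitute in the left hand sides, multiply by $(s^2+2)^2,$ and round the
coefficients down. The results are
\begin{align*}
&100\,(82s^4+2068s^3-5048s^2+2845s+128),\\
&1000\,(297s^4+1195s^3-2578s^2+1119s+27).
\end{align*}
On dividing the first by $(s-1.162)^2$ and the second by $(s-0.834)^2,$ we get
quotients and remainders with positive coefficients. So both are positive for
$s\ge0.$ The leading coefficients take care of $s=\infty.$
\end{proof}

We can now prove Theorem \ref{step} for $q\ge0.27.$ If
$\frac{13}{36}\le q\le\frac12,$ write $q=\frac12-\frac58x$ with
$0\le x\le\frac29.$ Proposition \ref{op} and Lemma \ref{fam} give
$$\Delta\le\tfrac53\sqrt{1-x^2}-1+0.08x^2\le\tfrac23-0.753x^2-0.208x^4,$$
whereas
$$\eta(q)=\frac23-\frac2{3\ln2}\sum_{j\ge1}\frac{(5x/4)^{2j}}{2j(2j-1)}
\ge\tfrac23-0.752x^2-0.203x^4.$$
For $\frac13\le q\le\frac{13}{36}$ keep $x=\frac29.$ The resulting bound for
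$\Delta$ is an affine function of $q.$ We have just seen that it is at most
$\eta(q)$ at the right end point. At the left end point it is less than
$0.6121<\eta(\frac13).$ Since $\eta$ is concave, this interval is covered. For
$0.27\le q\le\frac13,$ Lemma \ref{pt} gives $\Delta\le(3.02+7.46q)/9.$ At the end
points this is less than $0.56<\eta(0.27)$ and $0.612<\eta(\frac13),$ and
concavity applies again.

For small $q$ we use the identity
\begin{equation}
\|X\|_1=\frac1\pi\int_0^\infty\ln\det(I+\sigma^{-2}X^*X)\,d\sigma,
\label{coul}
\end{equation}
a form of Coulson's integral \cite{co}. For $\sigma>0$ define
$$Z=\langle u,(i\sigma-M)^{-1}u\rangle^{-1},\qquad D=\det(i\sigma-M)/Z,$$
and define $Z_j,D_j$ from $M_j,u_j$ in the same way. The Cauchy--Schwarz
inequality gives
\begin{equation}
\im Z_j=\sigma|Z_j|^2\|(i\sigma-M_j)^{-1}u_j\|^2\ge\sigma/w_j. \label{imz}
\end{equation}
Let $X=M+i\delta P.$ The matrix
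$\left[\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right]$ is unitarily
equivalent to
$\left[\begin{smallmatrix}M&\delta P\\ \delta P&-M\end{smallmatrix}\right].$
Evaluating the characteristic polynomial of the latter at $i\sigma$ by a Schur
complement, we find
\begin{equation}
\det(\sigma^2+X^*X)=|D|^2(|Z|^2+\delta^2). \label{det}
\end{equation}
Since $\varepsilon=1,$ we have $M-P=(M_1-P_1)\oplus(M_2-P_2).$ The formulas for a
rank one perturbation give $\det(i\sigma-M+P)=D(Z+1)$ and
$\langle u,(i\sigma-M+P)^{-1}u\rangle=1/(Z+1).$ Therefore
\begin{equation}
\frac1{Z+1}=\frac1{Z_1+1}+\frac1{Z_2+1},\qquad D=D_1D_2(Z_1+Z_2+2). \label{rec}
\end{equation}

One consequence is that $|\re Z|\le1$ for every tree matrix. This is clear when
$n=1,$ and it is unaffected by a change of sign of $T,$ which replaces $Z$ by
$-\bar Z.$ If it holds for $Z_1$ and $Z_2,$ then the numbers $a_j=1/(Z_j+1)$ lie
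in the fourth quadrant and satisfy $\re a_j\le2|a_j|^2.$ As
$|a_1+a_2|^2\ge|a_1|^2+|a_2|^2,$ their sum has the same two properties. This
means that $0\le\re(Z+1)\le2.$

Write $3Z_j=y_j+ih_j,$ so that $|y_j|\le3$ and $h_j\ge3\sigma/w_j.$ From
(\ref{coul}), (\ref{det}) and (\ref{rec}) we obtain
\begin{equation}
\Delta=\frac1\pi\int_0^\infty\ln\Gamma\,d\sigma, \label{delta}
\end{equation}
where
$$\Gamma=\frac{|Z_1Z_2-1|^2+\delta^2|Z_1+Z_2+2|^2}
{(|Z_1|^2+\delta^2)(|Z_2|^2+\delta^2)}=1+\frac N{Q_1Q_2},$$
$$Q_j=8+y_j^2+h_j^2,\qquad N=305+96(y_1+y_2)-2y_1y_2+34h_1h_2.$$
In the next two lemmas $\Gamma$ is regarded as a function of the independent
variables $y_j\in[-3,3]$ and $h_j>0.$ Let $\rho_0=(3-\sqrt5)/2=0.3819\ldots,$ so
that $\rho_0+1/\rho_0=3.$

\begin{lemma}\label{base}
If $\tau>0,$ $h_1\ge\rho_0\tau$ and $h_2\ge\tau,$ then with $s=\rho_0\tau^2,$
$$\Gamma\le\frac{s^2+49s+240}{s^2+15s+33}.$$
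\end{lemma}

\begin{proof}
Let $\lambda=(34s+207)/(s^2+15s+33).$ We must show that $N\le\lambda Q_1Q_2.$ It
is enough to prove, for $y_1,y_2\ge0,$ that
\begin{equation}
\lambda Q_1Q_2-305-96(y_1+y_2)-17(h_1^2/\rho_0+\rho_0h_2^2)\ge0. \label{b1}
\end{equation}
Since $\lambda(s+3)\ge17$ and $8\rho_0>3,$ the left side increases with $h_1$ and
$h_2$ in the given region. So we may take $h_1^2=\rho_0s$ and $h_2^2=s/\rho_0.$
Put $g_j=8+h_j^2$ and
$$W=\lambda(g_1g_2-1)=\lambda(s^2+24s+63).$$
Using $y_1^2y_2^2\ge2y_1y_2-1,$ the Cauchy--Schwarz inequality, and
$g_1+g_2-2=14+3s,$ we get
\begin{align*}
\lambda Q_1Q_2&\ge W+\lambda(g_2y_1^2+2y_1y_2+g_1y_2^2)
\ge W+\frac{W(y_1+y_2)^2}{14+3s}\\
&\ge W+96(y_1+y_2)-\frac{2304(14+3s)}W.
\end{align*}
So (\ref{b1}) holds if $W(W-305-34s)-2304(14+3s)\ge0.$ Multiplied by
$(s^2+15s+33)^2,$ this expression becomes
$$160s^5+21210s^4+46491s^3-425970s^2+125685s+3683232.$$
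It is positive because $425970^2<4\cdot21210\cdot3683232.$
\end{proof}

\begin{lemma}\label{slope}
If $h_1\le\rho_0h_2,$ then
$$-\frac{\partial\ln\Gamma}{\partial h_1}\le
\frac1{h_2}\cdot\frac{34h_1^2}{h_1^4+23h_1^2+140}.$$
\end{lemma}

\begin{proof}
Write $h=h_1,$ $k=h_2,$ $z=h^2,$ $Q=8+z,$ $V=z^2+23z+140,$ $y=|y_2|,$ and
$a=357+88y.$ Then $a\le621,$ and $a^2\le23676(8+y^2)$ by the Cauchy--Schwarz
inequality. We first claim that
\begin{equation}
\frac N{Q_1}\le\frac{a+34hk}Q. \label{s1}
\end{equation}
Since $34k/h\ge89>a/8,$ the right side is at least $a/8.$ Also $N$ increases with
$y_2.$ So (\ref{s1}) follows from
$$\tfrac a8y_1^2-(96-2y)y_1+52-8y\ge0.$$
This holds because $a(52-8y)-2(96-2y)^2$ is concave in $y$ and positive at $y=0$
and $y=3.$

With $\lambda=N/(Q_1Q_2)>-1$ we have
$$-\frac{\partial\ln\Gamma}{\partial h}=
\frac{2h\lambda-34k/Q_2}{Q_1(1+\lambda)}.$$
We may suppose that this is positive. It then does not decrease when the factor
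$Q_1$ is replaced by $Q,$ and $\lambda$ by $(a+34hk)/(QQ_2).$ After these
replacements and the clearing of denominators, the inequality to be proved is
$$34(z^2+108z+1120)k^2-2h(aV-578zQ)k+34zQ\big(Q(8+y^2)+a\big)\ge0.$$
The two bounds on $a$ give
\begin{align*}
aV-578zQ&\le a(0.07z^2+15.56z+140),\\
1156\,Q\big(Q(8+y^2)+a\big)&\ge a^2(0.048z^2+2.6z+18).
\end{align*}
By the arithmetic-geometric mean inequality it remains to see that
$$(0.07z^2+15.56z+140)^2\le(0.048z^2+2.6z+18)(z^2+108z+1120).$$
This is true coefficient by coefficient.
\end{proof}

Now let $q\le0.27.$ Then $\rho:=w_2/w_1<\rho_0.$ Put $\tau=3\sigma/w_2,$ so that
$h_1\ge\rho\tau$ and $h_2\ge\tau$ by (\ref{imz}). Let
$$G(h)=\int_0^h\frac{34t^2\,dt}{t^4+23t^2+140},\qquad
G(\infty)=\frac{17\pi}{\sqrt{23+2\sqrt{140}}}.$$
If $h_1<\rho_0\tau,$ we raise $h_1$ to $\rho_0\tau$ and control the change in
$\ln\Gamma$ by Lemma \ref{slope}. In either case Lemma \ref{base} gives, with
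$s=\rho_0\tau^2,$
$$\ln\Gamma\le\ln\frac{s^2+49s+240}{s^2+15s+33}
+\frac{G(\rho_0\tau)-G(\rho\tau)}\tau.$$
Insert this in (\ref{delta}). For $b,c>0$ we have
$\int_0^\infty\ln(1+bt^{-2}+ct^{-4})\,dt=\pi\sqrt{b+2\sqrt c},$ and the second
term gives a Frullani integral. Thus
\begin{align*}
\frac\Delta q&\le
\frac{\sqrt{49+2\sqrt{240}}-\sqrt{15+2\sqrt{33}}}{3\sqrt{\rho_0}}
+\frac{G(\infty)}{3\pi}\ln\frac{\rho_0}\rho\\
&\le2.048+0.83\ln\frac{\rho_0}\rho.
\end{align*}
On the other hand, $\eta(q)/q$ is a convex function of $\ln(1/\rho),$ its
derivative being $\frac23\rho^{-1}\log_2(1+\rho).$ At $\rho=\frac13$ its value is
$2.16340\ldots$ and its derivative is $0.83007\ldots.$ Since
$\ln(3\rho_0)<0.1362,$ the tangent at this point gives
$$\frac{\eta(q)}q\ge2.05+0.83\ln\frac{\rho_0}\rho.$$
Hence $\Delta\le\eta(q).$ This proves Theorem \ref{step}, and with it Part (i) of
Theorem \ref{main}.

For the remaining parts we approximate a tree matrix of arbitrary size by a small
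one. The idea of splitting off a part of low rank, with a remainder small in the
Frobenius norm $\|\cdot\|_2,$ is taken from \cite{np}.

\begin{proposition}\label{split}
Let $T=[t_{ij}]$ be a tree matrix, $u$ a unit vector, and $m$ a positive integer.
Then $T\circ uu^*=M'+M'',$ where $M',M''$ are Hermitian and
$$\|M'\|_1\le C_{6m},\qquad|\tr M'|\le1,\qquad\|M''\|_2^2\le8/m.$$
\end{proposition}

\begin{proof}
The index sets of the diagonal blocks that arise in the recursion (\ref{tree})
are the nodes of a binary tree. Each node carries a sign, and $t_{ij}$ is the
sign of the smallest node containing $i$ and $j.$ The weight of a set of indices
is the sum of $|u_j|^2$ over that set. Call a set heavy if its weight is at least
$1/m.$

The heavy nodes with no heavy child are disjoint, so there are at most $m$ of
them. Call each of them a cluster. Fewer than $m$ nodes have two heavy children.
Hence the nodes with exactly one heavy child form at most $2m$ chains. Go down
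each chain and collect the children that are not heavy into further clusters,
starting a new cluster as soon as the current one is heavy. The clusters
partition the indices, and each is either a single index or has weight less than
$2/m.$ At most $m$ clusters are heavy, and at most $2m$ are not.

Divide each cluster that comes from a chain into two classes, according to the
sign of the chain node at which an index was collected. Every other cluster is a
single class. There are at most $6m$ classes. If $i,i'$ are in one class and $j$
is outside their cluster, then $t_{ij}=t_{i'j}.$ This is clear when the cluster
is a node. A cluster from a chain is a difference $V\setminus V'$ of two nodes.
The claim is again clear if $j\notin V,$ and if $j\in V',$ then both entries are
equal to the sign of the class.

Choose a representative of each class, and let $r(i)$ be the one for the class of
$i.$ Put $M'=[t_{r(i)r(j)}]\circ uu^*.$ The nonzero eigenvalues of $M'$ are those
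of $T_0\circ vv^*,$ where $T_0$ is the principal submatrix of $T$ on the
representatives, and the entries of $v$ are the square roots of the weights of
the classes. As $T_0$ is a tree matrix, $\|M'\|_1\le C_{6m}.$ Evidently
$|\tr M'|\le1.$ Finally, $t_{ij}=t_{r(i)r(j)}$ unless $i$ and $j$ lie in one
cluster of weight less than $2/m.$ So $\|M''\|_2^2\le4\cdot2/m.$
\end{proof}

Let $L$ be a Loewner matrix with entries in $[-1,1],$ $u$ a unit vector, and
$M=L\circ uu^*.$ By Propositions \ref{hull} and \ref{split}, and convexity,
\begin{equation}
\|M\|_{(m)}\le C_{6m}+\sqrt8,\qquad
\tr\Pi M\le\tfrac12(C_{6m}+1)+\sqrt8 \label{kf}
\end{equation}
for every orthogonal projection $\Pi$ of rank at most $m.$ Part (i) shows that
$C_{6m}\le\frac23\log_2m+3.1.$

To prove Part (ii), we may assume that $\max|l_{ij}|=1$ and, replacing $f$ by
$-f$ if necessary, that $\pi(L)\le m.$ By Sylvester's law $\pi(M)\le m.$ Let
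$\Pi$ be the spectral projection for the positive eigenvalues of $M.$ Then
$$\|M\|_1=2\tr\Pi M-\tr M\le C_{6m}+2+2\sqrt8<\tfrac23\log_2m+11,$$
and Part (ii) follows from (\ref{dual}).

The first bound in (\ref{kf}) is less than $K=\frac23\log_2m+6.$ For Hermitian
$X$ the spectral theorem then gives $\|L\circ X\|_{(m)}\le K\|X\|_1.$ If $X$ has
rank at most $m,$ then
$$|\langle u,(L\circ X)u\rangle|=|\tr XM|\le K\|X\|.$$
Integrating (\ref{dk}) with $X=B-A,$ as before, we obtain Part (iii).

For Part (iv) take matrices of size $m,$ so that the conditions on inertia and
rank hold automatically and $\|\cdot\|_{(m)}=\|\cdot\|_1.$ By Proposition
\ref{hull}, (\ref{dual}) and (\ref{cntree}), the best constant in each of the
three inequalities is then at least $C_m\ge\frac23\log_2m-\frac13.$ The proof of
Theorem \ref{main} is complete. $\hfill\square$

\vskip0.2in
Some problems remain.

\begin{enumerate}
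\item Formula (\ref{cntree}) reduces the computation of $C_n$ to finitely many
matrices, and gives $C_1=1$ and $C_2=\sqrt2.$ Which tree matrices are extremal
for a given $n$? Does $C_n-\frac23\log_2n$ converge, or does it oscillate with
the fractional part of $\log_2n$?

\item The Loewner matrices of a real rational function of degree $m$ have rank at
most $m.$ Is the coefficient $\frac23$ in Part (ii) still the best one for this
smaller class of functions?

\item The proof of Proposition \ref{hull} works for complex-valued $f,$ with
numbers of modulus one in place of the signs. What is the coefficient of
$\log_2n$ in that case?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ap} A. B. Aleksandrov and V. V. Peller, {\it Estimates of operator
moduli of continuity,} J. Funct. Anal., 261 (2011) 2741--2796.

\bibitem{ap2} A. B. Aleksandrov and V. V. Peller, {\it Operator Lipschitz
functions,} Russian Math. Surveys, 71 (2016) 605--702.

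\bibitem{rbh} R. Bhatia, {\it Matrix Analysis,} Springer, 1997.

\bibitem{rb} R. Bhatia, {\it First and second order perturbation bounds for the
operator absolute value,} Linear Algebra Appl., 208 (1994) 367--376.

\bibitem{bfj} R. Bhatia, S. Friedland and T. Jain, {\it Inertia of Loewner
matrices,} Indiana Univ. Math. J., 65 (2016) 1251--1261; arXiv:1501.01505.

\bibitem{bhol} R. Bhatia and J. A. Holbrook, {\it Fr\'echet derivatives of the
power function,} Indiana Univ. Math. J., 49 (2000) 1155--1173.

\bibitem{bs} R. Bhatia and K. B. Sinha, {\it Variation of real powers of positive
operators,} Indiana Univ. Math. J., 43 (1994) 913--925.

\bibitem{bu} D. L. Burkholder, {\it Boundary value problems and sharp
inequalities for martingale transforms,} Ann. Probab., 12 (1984) 647--702.

\bibitem{cmps} M. Caspers, S. Montgomery-Smith, D. Potapov and F. Sukochev,
{\it The best constants for operator Lipschitz functions on Schatten classes,}
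J. Funct. Anal., 267 (2014) 3557--3579.

\bibitem{cpsz} M. Caspers, D. Potapov, F. Sukochev and D. Zanin, {\it Weak type
commutator and Lipschitz estimates: resolution of the Nazarov--Peller
conjecture,} Amer. J. Math., 141 (2019) 593--610.

\bibitem{co} C. A. Coulson, {\it On the calculation of the energy in unsaturated
hydrocarbon molecules,} Proc. Cambridge Philos. Soc., 36 (1940) 201--203.

\bibitem{da} E. B. Davies, {\it Lipschitz continuity of functions of operators in
the Schatten classes,} J. London Math. Soc., 37 (1988) 148--157.

\bibitem{jtt} D. P. Jacobs, V. Trevisan and F. C. Tura, {\it Eigenvalue location
in cographs,} Discrete Appl. Math., 245 (2018) 220--235.

\bibitem{ma} R. Mathias, {\it The Hadamard operator norm of a circulant and
applications,} SIAM J. Matrix Anal. Appl., 14 (1993) 1152--1167.

\bibitem{np} F. Nazarov and V. Peller, {\it Lipschitz functions of perturbed
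operators,} C. R. Math. Acad. Sci. Paris, 347 (2009) 857--862.

\bibitem{ps} D. Potapov and F. Sukochev, {\it Operator-Lipschitz functions in
Schatten--von Neumann classes,} Acta Math., 207 (2011) 375--389.

\end{thebibliography}
\end{document}
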